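\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\TT}{\mathcal T}
\newcommand{\KK}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\EE}{\mathcal E}
\newcommand{\primes}{\mathcal P}
\newcommand{\nx}{\mathbb N^{\times}}
\newcommand{\nxxn}{{\mathbb N^\times}\!\ltimes\mathbb N}

\title[KMS states for general dynamics]{KMS states of the right Toeplitz algebra of\\ the affine semigroup for general dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

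\begin{document}

\begin{abstract}
We study dynamics on the Toeplitz algebra of $\nxxn$ in which each prime has its own energy, and in which any set of primes may be omitted. We classify the KMS$_\beta$ states whenever the entropy carried by the primes up to $x$ is eventually at least $\log x\,(\log\log x)^{300}$. There are then countably many extremal states: one comes from Lebesgue measure, and the others from orbits of roots of unity. No regularity of the energies or of the set of primes is needed. The growth condition is optimal up to the power of $\log\log x$: there are systems whose entropy is at least a constant multiple of $\log x$ and whose KMS$_\beta$ states form the Poulsen simplex.
\end{abstract}
\maketitle

\section{Introduction}

The right Toeplitz algebra of the affine semigroup over $\N$ can be studied as the Toeplitz algebra $\TT(\nxxn)$ of the opposite semigroup, which is generated by isometries $S$ and $\{V_a:a\in\nx\}$. An Huef, Laca and Raeburn considered the dynamics which fixes $S$ and multiplies $V_a$ by $a^{it}$. Their main theorem on equilibrium states says that for $\beta>1$ the KMS$_\beta$ simplex is the simplex of probability measures on the circle \cite[Theorem~8.1]{aHLR}. The range $0<\beta\leq1$, where the partition function $\zeta(\beta)$ diverges, was settled by Laca and Schulz \cite[Theorem~1.1]{LS}. There the extremal states form a convergent sequence: one for the primitive $n$th roots of unity for each $n$, and a limit which comes from Lebesgue measure. Their proof uses number-theoretic estimates for this particular dynamics.

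Here we take any set $E$ of primes, and any numbers $N(p)$ for $p\in E$ with $\inf_pN(p)>1$. We consider the algebra generated by $S$ and $\{V_p:p\in E\}$, with the dynamics which multiplies $V_p$ by $N(p)^{it}$. If $\sum_pN(p)^{-\beta}$ converges, then the parametrisation of \cite{aHLR} carries over with little change. One would like to say that if the sum diverges, then only roots of unity and Lebesgue measure survive. This turns out to be false, and what matters is the growth of
\begin{equation}\label{defh}
h_\beta(x):=\sum_{p\in E,\ p\leq x}N(p)^{-\beta}\big(1+\beta\log N(p)\big),
\end{equation}
which is comparable to the entropy of the Gibbs distribution for the primes up to $x$.

Our main result (Theorem~\ref{main}) lists all the KMS$_\beta$ states when
\begin{equation}\label{growth}
h_\beta(x)\geq\log x\,(\log\log x)^{300}\quad\text{for all large $x$.}
\end{equation}
The extremal ones come from Lebesgue measure and from the orbits of explicit subgroups of $(\Z/n\Z)^*$ on the primitive $n$th roots of unity. For the dynamics of \cite{aHLR} and $\beta<1$, the function $h_\beta(x)$ has order $x^{1-\beta}$, so \eqref{growth} allows very much thinner systems. A separate short argument covers every divergent system in which all primes are present and $N(p)$ is nondecreasing. Thus the theorem contains the parametrisation of \cite{LS} for all $\beta\in(0,1]$.

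Our second result (Theorem~\ref{poulsen}) shows that \eqref{growth} is nearly best possible. For each $\beta\in(0,1)$ we find a dynamics on $\TT(\nxxn)$ with $\liminf h_\beta(x)/\log x>0$ for which the extremal KMS$_\beta$ states are dense in the KMS$_\beta$ simplex. We do not know what happens between these two rates of growth.

We begin, as in \cite{LS}, by converting the problem into one about subconformal measures on the circle. The hard part is to show that such a measure is Lebesgue measure if it gives no mass to roots of unity. Under \eqref{growth} the primes in play need not have any equidistribution properties. We instead bound the number of places where the exponential sum over a random product of these primes can be large (\S\ref{secproducts} and \S\ref{seclarge}). In the appendix we discuss the sources of our methods and the relation with measure rigidity.

\section{KMS states and subconformal measures}

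By \cite[Proposition~3.3]{aHLR}, $\TT(\nxxn)$ is universal for isometries $S$ and $V_a$ such that
\[
SV_a=V_aS^a,\quad S^*V_a=V_aS^{*a},\quad V_aV_b=V_{ab},\quad V_a^*V_b=V_bV_a^*\ \text{ if }\gcd(a,b)=1.
\]
For a subset $E$ of the set $\primes$ of primes, let $\N_E^\times$ be the monoid generated by $E$, and let
\[
\TT_E:=C^*(S,V_p:p\in E)=\overline{\operatorname{span}}\{V_aS^mS^{*n}V_b^*:a,b\in\N_E^\times,\ m,n\in\N\}.
\]
Throughout, $N:\N_E^\times\to[1,\infty)$ is a homomorphism with $\inf_{p\in E}N(p)>1$. The universal property gives a dynamics $\sigma^N$ on $\TT_E$ such that $\sigma^N_t(S)=S$ and $\sigma^N_t(V_a)=N(a)^{it}V_a$. We fix $\beta>0$, and write $\omega_a=N(a)^{-\beta}$ for $a\in\N_E^\times$ and $\omega_a=0$ for other $a\in\nx$.

We write the circle additively as $\T=\R/\Z$. We put $e(z)=e^{2\pi iz}$ and $\hat\nu(k)=\int e(kz)\,d\nu(z)$, and write $\|z\|$ for the distance from $z$ to $0$ and $C_d$ for the subgroup of order $d$. The number of prime factors of $a$, with multiplicity, is $\Omega(a)$. The convolution algebra $\ell^1(\nx)$ acts on measures on $\T$, with $\delta_a*\nu$ the image of $\nu$ under $z\mapsto az$. If $F\subset E$ and $\zeta_F:=\sum_{a\in\N_F^\times}\omega_a$ is finite, then
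\begin{equation}\label{rho}
\rho_F:=\frac1{\zeta_F}\sum_{a\in\N_F^\times}\omega_a\delta_a
=\exp\Big(\sum_{p\in F}\sum_{j\geq1}\frac{\omega_p^j}{j}(\delta_{p^j}-\delta_1)\Big)
\end{equation}
is a probability measure. It has inverse $\zeta_F\prod_{p\in F}(\delta_1-\omega_p\delta_p)$ in $\ell^1(\nx)$, and we put $\nu_F:=\rho_F^{-1}*\nu$. Separating the terms with $j=1$ in \eqref{rho} gives, for nonempty $F$, a probability measure $\rho_F'$ such that
\begin{equation}\label{poisson}
\rho_F=\exp\big(B_F(\pi_F-\delta_1)\big)*\rho_F',\quad\text{where}\quad B_F=\sum_{p\in F}\omega_p,\quad \pi_F=\frac1{B_F}\sum_{p\in F}\omega_p\delta_p.
\end{equation}

A probability measure $\nu$ on $\T$ is \emph{subconformal} if $\nu_F\geq0$ for every finite $F\subset E$. Since $\nu_F=\rho_{F'\setminus F}*\nu_{F'}$ for $F\subset F'$, it suffices to check this along a sequence increasing to $E$. We write $\KK=\KK(E)$ for the compact convex set of subconformal measures. It is invariant under each $\nu\mapsto\delta_a*\nu$. The next result is proved in \cite[\S4]{LS} for $E=\primes$ and $N(a)=a$; see also \cite{ALN}.

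\begin{prop}\label{KMS}
There is an affine homeomorphism $\nu\mapsto\psi_\nu$ of $\KK$ onto the simplex of KMS$_\beta$ states of $(\TT_E,\sigma^N)$ such that
\begin{equation}\label{psi}
\psi_\nu(V_aS^mS^{*n}V_b^*)=\delta_{a,b}\,N(a)^{-\beta}\,\hat\nu(m-n).
\end{equation}
\end{prop}

\begin{proof}
A KMS$_\beta$ state $\psi$ vanishes on the ideal generated by $1-SS^*$, as in \cite[Proposition~7.1]{aHLR}, so we may compute as if $S$ were unitary. Define $\nu$ by $\hat\nu(k)=\psi(S^k)$. For finite $F$, the projection $Q_F=\prod_{p\in F}(1-V_pV_p^*)$ commutes with $S$. The KMS condition gives $\psi(V_aV_a^*S^k)=\omega_a\hat\nu(ak)$, and hence $\zeta_F\psi(Q_FS^k)=\hat\nu_F(k)$. Thus $\nu_F\geq0$.

The projections $P_c=V_cQ_FV_c^*$ for $c\in\N_F^\times$ are mutually orthogonal and fixed by $\sigma^N$, and $\sum_c\psi(P_c)=1$. So $\psi(X)=\sum_c\psi(P_cXP_c)$ for all $X$. If $a\neq b$ in $\N_F^\times$, then $P_cV_aS^kV_b^*P_c=0$. This proves \eqref{psi} for $a\neq b$, and for $a=b$ it follows from the KMS condition.

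Conversely, take $\nu\in\KK$. As in \cite[Remark~8.4]{aHLR}, there is a representation on $\ell^2(\nx)\otimes L^2(\nu_F)$ with $V_a(\varepsilon_c\otimes f)=\varepsilon_{ac}\otimes f$ and $S(\varepsilon_c\otimes f)=\varepsilon_c\otimes e(c\,\cdot)f$. The $\rho_F$-average of the vector states of the $\varepsilon_c\otimes1$ satisfies \eqref{psi} for $a,b\in\N_F^\times$. Letting $F$ increase to $E$ gives a state $\psi_\nu$. On spanning elements $X$, \eqref{psi} gives $\psi_\nu(SX)=\psi_\nu(XS)$ and $\psi_\nu(V_aX)=\omega_a\psi_\nu(XV_a)$, so $\psi_\nu$ is a KMS$_\beta$ state. The bijection $\nu\mapsto\psi_\nu$ is affine and continuous by \eqref{psi}.
\end{proof}

\begin{cor}\label{convergent}
If $E=E'\sqcup E''$ and $\sum_{p\in E''}\omega_p<\infty$, then $\mu\mapsto\rho_{E''}*\mu$ is an affine homeomorphism of $\KK(E')$ onto $\KK(E)$.
\end{cor}

\begin{proof}
For $\mu\in\KK(E')$ we have $(\rho_{E''}*\mu)_F=\rho_{E''\setminus F}*\mu_{F\cap E'}\geq0$. For $\nu\in\KK(E)$ and finite $F'\subset E'$, the measure $(\rho_{E''}^{-1}*\nu)_{F'}$ is the norm limit of $\nu_{F'\cup F''}\geq 0$ as $F''$ increases to $E''$. Convolution by an element of $\ell^1(\nx)$ is weak* continuous on bounded sets.
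\end{proof}

Taking $E'=\emptyset$ shows that the KMS$_\beta$ states correspond to the probability measures on $\T$ whenever the partition function converges, as in \cite[Theorem~8.1]{aHLR}.

\section{KMS states when the partition function diverges}

Suppose that $\sum_p\omega_p=\infty$, and let $F_j$ consist of the first $j$ primes in $E$. We call a class in $(\Z/n\Z)^*$ \emph{divergent} if the sum of $\omega_p$ over the primes in that class is infinite. Let $\Gamma_n$ be the subgroup generated by the divergent classes, and put
\[
\OO:=\{\Gamma_n\alpha:n\in\nx\text{ and $\alpha\in\Q/\Z$ has order $n$}\}\cong\bigsqcup_{n\in\nx}(\Z/n\Z)^*/\Gamma_n.
\]
We write $u_O$ for the uniform probability measure on $O\in\OO$, and $\nu_\infty$ for Lebesgue measure.

\begin{theorem}\label{main}
Suppose that either
\begin{itemize}
\item[(a)] $h_\beta(x)\geq\log x\,(\log\log x)^{300}$ for all large $x$, or
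\item[(b)] $E=\primes$, $N(p)$ is nondecreasing in $p$, and $\sum_pN(p)^{-\beta}=\infty$.
\end{itemize}
Then the limit $\nu_O:=\lim_j\rho_{F_j}*u_O$ exists for each $O\in\OO$, and:
\begin{enumerate}
\item The map $\tau\mapsto\sum_O\tau(O)\psi_{\nu_O}$ is an affine bijection of the set of probability measures on the countable set $\OO\cup\{\infty\}$ onto the simplex of KMS$_\beta$ states of $(\TT_E,\sigma^N)$.
\item If $N(p)\to\infty$, then this map is a homeomorphism when $\OO\cup\{\infty\}$ is viewed as the one-point compactification of the discrete space $\OO$.
\end{enumerate}
\end{theorem}

Most of the work goes into the following proposition, which we prove at the end of \S\ref{seclarge}.

\begin{prop}\label{key}
Suppose that \textup{(a)} holds and $0<c\leq1/5$. Then there exists $d\in\nx$ such that every $\nu\in\KK$ with $|\hat\nu(1)|\geq5c$ satisfies $\nu(C_d)\geq c/4$.
\end{prop}

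The measures which live on $\Q/\Z$ can be found without (a) or (b).

\begin{prop}\label{torsion}
The limits $\nu_O$ exist in norm and belong to $\KK$. Every $\nu\in\KK$ with $\nu(\Q/\Z)=1$ equals $\sum_O\tau(O)\nu_O$ for a unique probability measure $\tau$ on $\OO$.
\end{prop}

\begin{proof}
Let $\alpha\in O$ have order $n$. For a character $\chi$ modulo $n$ and $p\nmid n$, \eqref{rho} gives
\[
\Big|\int\chi\,d\rho_{\{p\}}\Big|\leq\exp\big(-\omega_p(1-\operatorname{Re}\chi(p))\big).
\]
A character which is nontrivial on $\Gamma_n$ is nontrivial on some divergent class. So, modulo $n$, the convolution of the $\rho_{\{p\}}$ over the $p\in F_l\setminus F_j$ in divergent classes tends to Haar measure on $\Gamma_n$ as $l\to\infty$. Let $E_j$ consist of the primes of $E\setminus F_j$ which are not in divergent classes. Then $\zeta_{E_j}$ is finite and tends to $1$, and
\[
R_j\delta_\alpha:=\lim_l\rho_{F_l\setminus F_j}*\delta_\alpha=\rho_{E_j}*u_O.
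\]
In particular $\nu_O$ exists and equals $R_0\delta_\alpha$. By dominated convergence, $R_j\mu$ exists for every probability measure $\mu$ on $\Q/\Z$, and
\[
\sum_O\mu(O)\nu_O=R_0\mu=\rho_{F_j}*R_j\mu,\qquad \lim_jR_j\mu=\sum_O\mu(O)u_O.
\]
Thus $R_0\mu$ belongs to $\KK$ and determines the numbers $\mu(O)$.

Now take $\nu\in\KK$ with $\nu(\Q/\Z)=1$. Kolmogorov's theorem gives random variables $y_j$ and $r_j$, with laws $\nu_{F_j}$ and $\rho_{F_j\setminus F_{j-1}}$, such that $y_{j-1}=r_jy_j$ and $r_1,\dots,r_j,y_j$ are independent. Each $y_j$ has finite order $d_j$, and $d_j\mid d_{j+1}$. With $\bar\omega=\sup_p\omega_p<1$, we have
\[
\Pr(y_0\in C_d\mid y_j)\leq\omega_{d_j/\gcd(d_j,d)}\leq\bar\omega^{\,\Omega(d_j)-\Omega(d)}.
\]
Hence $\Pr(y_0\in C_d,\ \sup_j\Omega(d_j)\geq M)\leq\bar\omega^{\,M-\Omega(d)}$ for all $d$ and $M$, and almost surely $d_j$ is eventually constant. So the measures $\nu_{F_j}$ are tight on the discrete set $\Q/\Z$, and a subsequence converges in norm to a probability measure $\mu$. Since $\nu=\rho_{F_j}*\nu_{F_j}$ for all $j$, we have $\nu=R_0\mu$.
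\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Both $\Q/\Z$ and its complement are preserved by every map $z\mapsto az$. So the restrictions of a subconformal measure to these sets are multiples of subconformal measures. Lebesgue measure is subconformal because $\delta_a*\nu_\infty=\nu_\infty$. In view of Propositions~\ref{KMS} and~\ref{torsion}, part (1) follows if every $\nu\in\KK$ with $\nu(\Q/\Z)=0$ has $\hat\nu(k)=0$ for all $k\geq1$.

In case (a), we apply Proposition~\ref{key} to $\delta_k*\nu$. In case (b), \eqref{poisson} and the unimodality of the Poisson distribution give
\[
\|\pi_{F}*\nu-\nu\|\leq2\max_ne^{-B_F}B_F^n/n!,
\]
which tends to $0$ along $F=F_j$. Vinogradov's theorem says that $(pz)_{p\in\primes}$ is equidistributed for irrational $z$ (see \cite[Chapter~21]{IK}). Since $\omega_p$ is nonincreasing and not summable, partial summation gives $\sum_p\pi_{F_j}(p)e(pkz)\to0$ for such $z$. Integrating against $\nu$ gives $\hat\nu(k)=0$.

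For (2), it suffices by compactness to show that $\hat\nu_O(k)\to0$ for $k\geq1$ as the order $n$ of the elements of $O$ tends to infinity. Since $N(p)\to\infty$, we have $\omega_a\to0$ as $a\to\infty$. So for each $d$
\[
(\delta_k*\nu_O)(C_d)=\omega_{n/\gcd(n,kd)}\to0.
\]
In case (a), Proposition~\ref{key} now applies. In case (b), the prime number theorem for progressions and partial summation show that every class is divergent. So $\delta_k*\nu_O$ is a mixture of the uniform measures on the elements of order $l$, for $l\mid n$. The first Fourier coefficient of the $l$th of these has modulus at most $1/\varphi(l)$, and its weight tends to $0$ for each fixed $l$. Thus again $\hat\nu_O(k)\to0$.
\end{proof}

\section{Random products of primes}\label{secproducts}

In this section and the next we assume \eqref{growth} and fix $c\in(0,1/5]$. We first replace the measures $\rho_F$ by products which contain one prime from each of a sequence of blocks. Given finite sets $I_i\subset E$ with $\max I_i<\min I_{i+1}$ and probability measures $\pi_i$ on $I_i$, we write $H$ for Shannon entropy and put
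\[
\ell_i=\log\max I_i,\qquad L_k=\sum_{i\leq k}\ell_i,\qquad \lambda_k=\log L_k,\qquad H_k=\sum_{i\leq k}H(\pi_i).
\]
With $\ell_0=0$, we have $\ell_{i-1}<\log p\leq\ell_i$ for $p\in I_i$.

\begin{lemma}\label{blocks}
We can choose the $I_i$ and $\pi_i$ so that $\lambda_1\geq2$ and:
\begin{itemize}
\item[(B1)] $e^{-3\ell_i}\leq\pi_i(p)\leq\lambda_i^{-250}$ for $p\in I_i$;
\item[(B2)] $H_k\geq\lambda_k^{20}\ell_k$ for all large $k$;
\item[(B3)] for every $\nu\in\KK$ and every $K$ there is a probability measure $\nu'$ with
\[
\nu\geq(1-c)\Big(\prod_{i\leq K}\pi_i^{*3}*\tfrac12(\delta_1+\pi_i)\Big)*\nu'.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We discard the primes with $\omega_p<p^{-2}$, and those below a large bound. This changes $h_\beta$ by a bounded amount. Each remaining term in \eqref{defh} is at most $\omega_p(1+2\log x)$, so the remaining primes up to $x$ have total weight at least $(\log\log x)^{299}$ for large $x$. Hence we can define $I_i$ to be the shortest run of remaining primes, starting immediately after $I_{i-1}$, for which $B_i:=B_{I_i}\geq\lambda_i^{250}$. Minimality gives $B_i\leq2\lambda_i^{250}$. Put $\pi_i=\pi_{I_i}$. Since $B_i\leq|I_i|\leq e^{\ell_i}$, (B1) holds.

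We have $H(\pi_i)\geq B_i^{-1}\sum_{p\in I_i}\omega_p(1-\log\omega_p)\geq1$. If $\ell_k\geq L_k^{1/3}$, then
\[
H_k\geq\frac{h_\beta(e^{\ell_k})-O(1)}{2\lambda_k^{250}}\geq\frac{\ell_k(\lambda_k/3)^{300}-O(1)}{2\lambda_k^{250}}.
\]
Otherwise $H_k\geq k\geq L_k/\ell_k\geq L_k^{1/3}\ell_k$. This gives (B2).

With $\pi_i'=\frac12(\delta_1+\pi_i)$, we have
\[
\exp\big(B_i(\pi_i-\delta_1)\big)=\exp\big(\tfrac14B_i(\pi_i-\delta_1)\big)^{*3}*\exp\big(\tfrac12B_i(\pi_i'-\delta_1)\big).
\]
We expand the four factors in powers of $\pi_i$ or $\pi_i'$, and drop the constant terms. By \eqref{poisson}, there is then a probability measure $\rho_i''$ such that $\rho_{I_i}\geq(1-4e^{-B_i/4})\pi_i^{*3}*\pi_i'*\rho_i''$. Since $B_i\geq(\log(i\ell_1))^{250}$, we have $\sum_i4e^{-B_i/4}\leq c$ if our initial bound was large enough. Now (B3) follows from $\nu=\rho_F*\nu_F$ with $F=I_1\cup\dots\cup I_K$.
\end{proof}

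We fix these blocks. Implied constants, and the meaning of ``large'', may depend on them and on $c$, but on nothing else. Since $1\leq H(\pi_i)\leq\ell_i$, (B2) gives
\begin{equation}\label{sizes}
\ell_k=o(H_k)\quad\text{and}\quad H_k\leq L_k\leq k\ell_k\leq H_k^2\quad\text{for large $k$.}
\end{equation}

Let $q_i$ be independent random primes with laws $\pi_i$, and let $u$ be the product of a fixed nonempty selection of $q_1,\dots,q_k$. The sum of the corresponding variables $-\log\pi_i(q_i)$ has mean $H(u)$, and by (B1) has variance at most $3\ell_kH(u)$. So Chebyshev's inequality gives
\begin{equation}\label{cheb}
\sum\big\{\Pr(u=n):\Pr(u=n)>e^{-H(u)/2}\big\}\leq12\ell_k/H(u).
\end{equation}

We will need to change most of the primes in such a product, one at a time, without leaving a given set. Let $(X,P)=\prod_{i=1}^m(X_i,P_i)$ be a finite product probability space, whose points we call \emph{words}, and give the $i$th letter a weight $l_i>0$. An \emph{$i$-edge} is an ordered pair of words which agree except possibly in the $i$th letter. Resampling the $i$th letter of a random word gives a probability measure $\widetilde P_i$ on the $i$-edges.

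Suppose that we are given $G\subset X$ and symmetric sets $D_i$ of \emph{forbidden} $i$-edges. For $x,x'\in X$ and $J\subset\{1,\dots,m\}$, put $x^0=x$. Let $x^i=x^{i-1}$ if $i\in J$, and otherwise obtain $x^i$ from $x^{i-1}$ by replacing its $i$th letter by $x_i'$. We call $(x,x',J)$ a \emph{sweep} if every $x^i$ belongs to $G$ and $(x^{i-1},x^i)\notin D_i$ for $i\notin J$. Its \emph{cost} is $\sum_{i\in J}l_i$.

\begin{lemma}\label{sweep}
Suppose that $0<\delta\leq1$, $\sum_il_i\leq L$ and $\sum_il_i\widetilde P_i(D_i)\leq\delta^2L$. Then for $t>0$ the set of pairs $(x,x')$ which occur in a sweep of cost at most $t$ has $(P\times P)$-measure at least $\delta^m(P(G)-2\delta L/t)$.
\end{lemma}

\begin{proof}
We may assume that $P(G)>0$, and we construct a random sweep. Let $g_i$ be the conditional probability of $G$ given the letters other than the $i$th. Draw $x^0$ from $P(\cdot\mid G)$. If $g_i(x^{i-1})<\delta$, draw $x_i'$ from $P_i$ and put $i$ in $J$. Otherwise draw $x_i'$ from $P_i$ conditioned on the modified word being in $G$, and put $i$ in $J$ exactly when the resulting edge is forbidden.

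Since $D_i$ is symmetric, each step is reversible for $P(\cdot\mid G)$, and so every $x^i$ has this law. Hence
\[
P(G)\Pr(i\in J)\leq P(G\cap\{g_i<\delta\})+\delta^{-1}\widetilde P_i(D_i)\leq\delta+\delta^{-1}\widetilde P_i(D_i).
\]
By Markov's inequality, the cost is at most $t$ with probability at least $1-2\delta L/(tP(G))$. Each pair $(x,x')$ is produced with probability at most $P(x)P(x')/(\delta^mP(G))$, and the result follows.
\end{proof}

In our applications the letters come from consecutive blocks, the weights are the corresponding $\ell_i$, and we identify a word with the product of its letters.

For $t\geq1$ we define the major arcs
\[
M(t):=\{\alpha+\theta:\alpha\in\Q/\Z\text{ has order at most }e^t,\ \theta\in\R,\ |\theta|\leq e^{-4t}\}.
\]
For $z\in M(t)$ the number $\theta$ is unique, and we denote it by $\theta_t(z)$. Let $k(t)$ be the least $k$ with $L_k\geq10t$; by \eqref{sizes}, $L_{k(t)}\sim10t$. The \emph{thinned sequence} is obtained from $(q_i)$ by replacing each even-numbered term by $1$, independently and with probability $1/2$. The next lemma says that a random product is unlikely to move a point into the major arcs.

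\begin{lemma}\label{repel}
Let $(a_i)$ be either $(q_i)$ or the thinned sequence. Suppose that $t$ is large, $T=3^nt$ with $n\geq1$, and $y\in\T$. Put $a=a_1\cdots a_{k(T)}$. Then outside an event of probability at most $1/\log t$,
\[
ay\in M(t)\Longrightarrow y\in M(T)\text{ and }\theta_t(ay)=a\,\theta_T(y).
\]
\end{lemma}

\begin{proof}
Put $t_j=3^jt$, $k_0=0$, and $k_j=k(t_j)$ for $j\geq1$. Fix $j<n$, and consider the words $w=\prod_{k_j<i\leq k_{j+1}}a_i$. Their letters are at most $e^{t_j}$, and their weights sum to at most $L:=31t_j$. The odd-numbered letters alone give $\log w\geq(10-o(1))t_j\geq8t_j$. For fixed $z\in\T$, let $G$ be the set of words for which the implication
\begin{equation}\label{onestep}
wz\in M(t_j)\Longrightarrow z\in M(t_{j+1})\text{ and }\theta_{t_j}(wz)=w\,\theta_{t_{j+1}}(z)
\end{equation}
fails. We claim that $P(G)\leq62\delta$, where $\delta=(\log t_j)^{-3}$.

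We forbid an $i$-edge when its two $i$th letters are the same prime. With $k=k_{j+1}$, (B1) gives
\[
\sum_i\ell_i\widetilde P_i(D_i)\leq\sum_{i\leq k}\ell_i\lambda_i^{-250}\leq L_k^{1/2}+(\lambda_k/2)^{-250}L_k\leq\delta^2L.
\]
So if the claim fails, Lemma~\ref{sweep} gives a sweep $x^0,\dots,x^m$ in $G$ of cost at most $t_j$. Since the blocks are disjoint, $\gcd(x^0,x^m)\leq e^{t_j}$.

Consecutive words $w,w'$ of the sweep satisfy $b'w=bw'$ with $b,b'\leq e^{t_j}$. Then $b'\theta_{t_j}(wz)-b\theta_{t_j}(w'z)$ is a rational number with denominator at most $e^{2t_j}$ and absolute value at most $2e^{-3t_j}$, and so is $0$. Thus $\vartheta:=\theta_{t_j}(x^iz)/x^i$ does not depend on $i$, and $|\vartheta|\leq e^{-12t_j}$. Put $\alpha=z-\vartheta$. Both $x^0\alpha$ and $x^m\alpha$ have order at most $e^{t_j}$, so $\alpha$ has order at most $e^{3t_j}$. Hence $z\in M(t_{j+1})$ and $\theta_{t_{j+1}}(z)=\vartheta$. This contradicts $x^0\in G$, and proves the claim.

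We now apply the claim for each $j$, conditionally on the later letters, with $z=\big(\prod_{k_{j+1}<i\leq k_n}a_i\big)y$. The implications \eqref{onestep} all hold outside an event of probability at most $\sum_{j\geq0}62(j+\log t)^{-3}\leq1/\log t$.
\end{proof}

\section{Large values of an exponential sum}\label{seclarge}

We define
\[
\phi_k(z)=\E\,e(q_1\cdots q_kz),\qquad\Lambda_k=L_kH_k,\qquad c_k=c\Big(2-\frac1{\log\Lambda_k}\Big)\in[c,2c].
\]
Let $Z_k=\{z\in\T:|\phi_k(z)|\geq c_k\}$, and let $\NN_k$ be the largest number of points in $Z_k$ whose mutual distances are all at least $e^{-L_k}$.

\begin{prop}\label{few}
We have $\log\NN_k\leq H_k/15$ for infinitely many $k$.
\end{prop}

We prove this by comparing two scales. Take $k$ large and write $\lambda=\lambda_k$. Let $k'$ be the least index with $\Lambda_{k'}\geq\lambda^4\Lambda_k$, and write $\ell=\ell_{k'}$ and $L=L_{k'}$. By \eqref{sizes} we have $\Lambda_{j+1}/\Lambda_j\to1$, so $\Lambda_{k'}\leq2\lambda^4\Lambda_k$ and $\log\Lambda_{k'}\leq3\lambda$. With (B2) for $k'$, this gives
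\begin{equation}\label{twoscales}
L\leq2\lambda^4L_k,\qquad H_k\geq\frac{H_{k'}}{2\lambda^4}\geq\frac{\lambda^{16}\ell}{2},\qquad c_{k'}-c_k\geq\frac{4c\log\lambda}{9\lambda^2}\geq\lambda^{-2}.
\end{equation}

The first lemma says that, for most of the new primes $p$, a point $z$ of $Z_k$ can be told apart from the other points of $z+C_p$.

\begin{lemma}\label{decode}
There are subsets $Z(Q,p)$ of $Z_k$, for $Q\in\nx$ and $p\in I_{k+1}\cup\dots\cup I_{k'}$, with the following properties.
\begin{enumerate}
\item If $z,z'\in Z(Q,p)$, $b\in\Z$ and $\|z'-z-b/p\|\leq e^{-L_k-\ell}$, then $p\mid b$.
\item There is a random integer $Q\leq\exp(2\lambda^{15}\ell)$ such that for every $z\in Z_k$
\[
\E\sum_{k<i\leq k'}\ell_i\,\pi_i\{p:z\notin Z(Q,p)\}=O(\lambda^{-15}L).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $t$, independently of $k$, such that Lemma~\ref{repel} applies and $1/\log t\leq c/4$. Put $\gamma=e^{-4t}$. Choose $T\in[\ell,3\ell)$ of the form $3^nt$, and write $q_1\cdots q_k=vu$ with $v=q_1\cdots q_{k(T)}$. Since $L_{k(T)}\leq31\ell$, \eqref{twoscales} shows that $k(T)<k$ and $H(u)\geq\lambda^{16}\ell/3$. If $p$ is one of the new primes and $p\nmid b$, then $b/p\in M(T)$, $\theta_T(b/p)=0$, and $vb/p\neq0$ in $\T$. So Lemma~\ref{repel} gives
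\begin{equation}\label{away}
\Pr(\|vb/p\|\leq\gamma)\leq c/4\quad\text{whenever $p\nmid b$.}
\end{equation}

Let $\EE_Q$ be conditional expectation given $v$ and the residue of $u$ modulo $Q$. Let $u'$ be a conditionally independent copy of $u$ given these data; then $(u,u')$ is independent of $v$. Write $f_z=e(vuz)$. If $\Pr(u\equiv u'\bmod p)>c/4$, we put $Z(Q,p)=\emptyset$. Otherwise we put
\[
Z(Q,p)=\{z\in Z_k:\|\EE_{Qp}f_z-\EE_Qf_z\|_2\leq\gamma c/4\}.
\]

Suppose that $z,z',b$ are as in (1) and $p\nmid b$. Put $\chi=e(vub/p)$, $\chi'=e(vu'b/p)$, $g=\EE_Qf_z$ and $g'=\EE_Qf_{z'}$. We have $|f_{z'}-\chi f_z|\leq2\pi e^{-\ell}\leq\gamma c/4$ and $\EE_{Qp}(\chi f_z)=\chi\EE_{Qp}f_z$. Hence $\|g'-\chi g\|_2\leq3\gamma c/4$. The same holds with $\chi'$ in place of $\chi$, and so
\[
\E\big(|g|\,|\chi-\chi'|\big)\leq3\gamma c/2.
\]
On the other hand, \eqref{away} shows that $|\chi-\chi'|\geq4\|v(u-u')b/p\|\geq4\gamma$ outside an event of probability at most $c/2$. Since $|g|\leq1$ and $\E|g|\geq|\phi_k(z)|\geq c$, the same expectation is at least $2\gamma c$. This contradiction proves (1).

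For (2), let $r=\lceil\lambda^{15}\rceil$. Take independent primes $p_1,\dots,p_r$ with law proportional to $\sum_{k<i\leq k'}\ell_i\pi_i$, and an independent uniform $j\in\{0,\dots,r-1\}$. Put $Q=p_1\cdots p_j$ and $p=p_{j+1}$, which are independent. For fixed $p_1,\dots,p_r$, the functions $\EE_{p_1\cdots p_j}f_z$ form a martingale bounded by $1$. So the mean of $\|\EE_{Qp}f_z-\EE_Qf_z\|_2^2$ is at most $1/r$, and this norm exceeds $\gamma c/4$ with probability $O(\lambda^{-15})$.

It remains to deal with the pairs for which $\Pr(u\equiv u'\bmod p)>c/4$. For each $Q\leq\exp(2\lambda^{15}\ell)$, \eqref{cheb} gives
\[
\Pr(u=u')=\sum_n\frac{\Pr(u=n)^2}{\Pr(u\equiv n\bmod Q)}\leq\frac{12\ell}{H(u)}+Qe^{-H(u)/2}=O(\lambda^{-15}).
\]
For an integer $d$ with $0<|d|\leq e^{L_k}$, we use $\ell_i\leq(\ell_i-\ell_{i-1})+\log p$ for $p\in I_i$ to get
\[
\sum_{k<i\leq k'}\ell_i\,\pi_i\{p:p\mid d\}\leq\ell+\lambda^{-250}L_k=O(\lambda^{-15}L).
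\]
Taking $d=u-u'$ shows that $\sum_i\ell_i\sum_p\pi_i(p)\Pr(u\equiv u'\bmod p)=O(\lambda^{-15}L)$. Markov's inequality completes the proof.
\end{proof}

We can now recover a point $y\in Z_{k'}$ from rough knowledge of a few multiples $wy$ which lie in $Z_k$.

\begin{lemma}\label{recursion}
For large $k$, we have $\log\NN_{k'}\leq2\lambda\log\NN_k+H_{k'}/30$.
\end{lemma}

\begin{proof}
Put $m=k'-k$, and consider the words $w=q_{k+1}\cdots q_{k'}$. They all satisfy
\begin{equation}\label{wordsize}
e^{L-L_k-\ell}\leq w\leq e^{L-L_k}.
\end{equation}
Let $Y$ be a set of $\NN_{k'}$ points in $Z_{k'}$ with mutual distances at least $e^{-L}$. For $y\in Y$, put $G_y=\{w:wy\in Z_k\}$. Since $\phi_{k'}(y)=\E\,\phi_k(wy)$, we have $P(G_y)\geq c_{k'}-c_k\geq\lambda^{-2}$.

Integrating Lemma~\ref{decode}(2) over $G_y$ gives an integer $Q_y\leq\exp(2\lambda^{15}\ell)$ such that
\[
\sum_i\ell_i\,(P\times\pi_i)\{(w,p):w\in G_y,\ wy\notin Z(Q_y,p)\}=O(\lambda^{-15}L).
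\]
We forbid an $i$-edge $(w,w')\in G_y\times G_y$, with $i$th letters $p$ and $p'$, unless
\[
p\neq p',\qquad wy\in Z(Q_y,p')\qquad\text{and}\qquad w'y\in Z(Q_y,p).
\]
These sets of edges are symmetric, and $\sum_i\ell_i\widetilde P_i(D_i)\leq\lambda^{-14}L$. We apply Lemma~\ref{sweep} with $\delta=\lambda^{-7}$ and $t=L_k$. By \eqref{twoscales}, a random pair $(x,x')$ occurs in a sweep in $G_y$ of cost at most $L_k$ with probability at least $\lambda^{-7m}(\lambda^{-2}-4\lambda^{-3})\geq\lambda^{-7m-3}$.

Next let $s=\lceil\lambda\rceil$, and take further independent words $w_1,\dots,w_s$. Since $m\leq L\leq e^{2\lambda}$, the probability that they all lie in $G_y$ and have greatest common divisor $1$ is at least $\lambda^{-2s}-m\lambda^{-250(s-1)}\geq\lambda^{-3s}$. So we can fix $x,x',w_1,\dots,w_s$ which have all these properties for at least $\lambda^{-7m-3s-3}\NN_{k'}$ points $y\in Y$. For each such $y$ we choose a corresponding sweep $(x,x',J_y)$.

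We can partition $Z_k$ into at most $3e^{2\ell}\NN_k$ pieces of diameter at most $e^{-L_k-2\ell}$. We claim that $y$ is determined by $Q_y$, $J_y$ and the pieces containing $xy,w_1y,\dots,w_sy$.

Suppose that $y$ and $\tilde y$ have the same data. Then $y-\tilde y=\alpha+\theta$, where $x\alpha=0$ and $\theta$ is a real number with $|x\theta|\leq e^{-L_k-2\ell}$. By \eqref{wordsize}, $|w\theta|\leq e^{-L_k-\ell}$ for every word $w$. We show by induction that every word of the sweep annihilates $\alpha$. Suppose that $w\alpha=0$, and that the next word $w'$ is obtained by replacing $p$ by $p'$. Then $pw'\alpha=p'w\alpha=0$, so $w'\alpha=b/p$ for some $b$. The points $w'y$ and $w'\tilde y$ belong to $Z(Q_y,p)$ and differ by $b/p+w'\theta$. So Lemma~\ref{decode}(1) gives $w'\alpha=0$.

Thus the order of $\alpha$ divides $\gcd(x^0,x^m)$, which is at most $e^{L_k}$. For each $j$ we have $\|w_j\alpha\|\leq e^{-L_k-2\ell}+e^{-L_k-\ell}<e^{-L_k}$, and hence $w_j\alpha=0$. Since the $w_j$ have no common factor, $\alpha=0$. Now $\|y-\tilde y\|\leq|\theta|<e^{-L}$ by \eqref{wordsize}, and so $y=\tilde y$, as claimed.

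Counting the possible data gives
\[
\NN_{k'}\leq\lambda^{7m+3s+3}\exp(2\lambda^{15}\ell)\,2^m\,(3e^{2\ell}\NN_k)^{s+1}.
\]
Hence $\log\NN_{k'}\leq2\lambda\log\NN_k+8m\log\lambda+O(\lambda^{15}\ell)$. By (B1) we have $H_{k'}\geq250m\log\lambda$, and by (B2) we have $\lambda^{15}\ell=o(H_{k'})$. Since $8/250<1/30$, the result follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{few}]
Suppose that $\log\NN_k>H_k/15$ for all large $k$. Then Lemma~\ref{recursion} gives $\log\NN_{k'}\leq4\lambda_k\log\NN_k$. Since $\Lambda_{k'}\geq\lambda_k^4\Lambda_k$, the quantity $\Lambda_k^{-1/3}\log\NN_k$ is at least halved on passing from a large $k$ to $k'$, and so takes arbitrarily small values. But $\Lambda_k\leq H_k^3$ by \eqref{sizes}, so it stays above $1/15$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Fix a large $k$ with $\log\NN_k\leq H_k/15$, and put $t=L_k/5$ and $d=\lfloor e^t\rfloor!$. Since $\ell_k=o(L_k)$, we can partition $\{1,\dots,k\}$ into six sets, on each of which the $\ell_i$ sum to at most $t$. One of them, say $A$, has $\sum_{i\in A}H(\pi_i)\geq H_k/6$.

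Suppose that $\nu\in\KK$ and $|\hat\nu(1)|\geq5c$. Take $T=3^nt$ with $n\geq1$. By (B3), $\nu$ dominates $1-c$ times the law of $quay$ for independent variables $q,u,a,y$, where $q$ and $u$ have the laws of $q_1\cdots q_k$ and $\prod_{i\in A}q_i$, $a$ is the product of the first $k(T)$ terms of the thinned sequence, and $y$ takes values in $\T$. (We absorb the unused factors of (B3) in $y$.)

Thus $\E|\phi_k(uay)|\geq4c$, and so $\Pr(uay\in Z_k)\geq2c$. With probability at least $c$, therefore, $ay$ takes a value $z$ such that $\Pr(uz\in Z_k)\geq c$. For such $z$, \eqref{cheb} shows that the number of values of $u$ with $uz\in Z_k$ is at least
\[
(c-72\ell_k/H_k)e^{H_k/12}>\NN_k.
\]
So two distinct values $u_1,u_2\leq e^t$ satisfy $\|(u_1-u_2)z\|<e^{-5t}$, and $z\in M(t)$. We deduce that $\Pr(ay\in M(t))\geq c$. Since $t$ is large, Lemma~\ref{repel} shows that with probability at least $3c/4$ we have
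\[
ay\in M(t),\qquad y\in M(T)\qquad\text{and}\qquad\theta_t(ay)=a\,\theta_T(y).
\]

Now fix $\xi\in(0,1)$. All but finitely many blocks consist of primes larger than $1/\xi$. Condition on everything except the thinning decisions in these blocks. The sets of decisions for which $\xi\leq a|\theta_T(y)|\leq1$ then form an antichain. By Sperner's theorem, this event has probability tending to $0$ as $n\to\infty$, uniformly in the law of $y$. So for large $n$ the point $ay$ is within $\xi$ of $C_d$ with probability at least $c/2$. In that case $quay$ is within $e^{2L_k}\xi$ of $C_d$. Hence this neighbourhood of $C_d$ has $\nu$-measure at least $(1-c)c/2\geq c/4$, and we let $\xi\to0$.
\end{proof}

\section{A Poulsen simplex of KMS states}

Up to affine homeomorphism, there is exactly one metrisable Choquet simplex which has more than one point and in which the extreme points are dense \cite{LOS}. It is called the Poulsen simplex. It has uncountably many extreme points, so the conclusion of Theorem~\ref{main} fails for the systems in the next theorem.

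\begin{theorem}\label{poulsen}
Let $\beta\in(0,1)$. There is a set $E$ of primes such that, for $N(a)=a$, we have $\liminf_{x\to\infty}h_\beta(x)/\log x>0$ and the KMS$_\beta$ states of $(\TT_E,\sigma^N)$ form the Poulsen simplex. Both conclusions also hold for the dynamics on $\TT(\nxxn)$ with $N(p)=p$ for $p\in E$ and $N(p)=p^{2/\beta}$ for $p\notin E$.
\end{theorem}

\begin{proof}
The last assertion follows from the first and Corollary~\ref{convergent}. We use Linnik's theorem in the following form, which follows from \cite[Corollary~18.8]{IK}: there is an absolute constant $A_0$ such that, if $q$ is large and $Y\geq q^{A_0}$, then every reduced class modulo $q$ contains at least $Y/(q^2\log Y)$ primes up to $Y$.

Choose a large integer $A$ depending on $\beta$, and then a large integer $n_1$. Put $Y_j=n_j^A$ and $n_{j+1}=Y_j^{30j}$. By Linnik's theorem there is a set $E_j$ of primes in $(Y_j^{1/2},Y_j]$ such that
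\[
p\equiv1\bmod n_j\ \text{ and }\ p\equiv-1\bmod(n_j+1)\ \text{ for $p\in E_j$,}\qquad j\leq\sum_{p\in E_j}p^{-\beta}\leq j+1.
\]
Let $E=\bigcup_jE_j$; we may assume that $\omega_p\leq1/4$ on $E$. For $Y_j\leq x\leq Y_{j+1}$ we have
\[
h_\beta(x)\geq\tfrac12\beta j\log Y_j\geq\frac{\beta}{60A}\log x.
\]

Let $r_j$ be independent with laws $\rho_{E_j}$, and put $\epsilon_j=(-1)^{\Omega(r_j)}$. Then
\[
\E\,2^{\Omega(r_j)}=\prod_{p\in E_j}\frac{1-\omega_p}{1-2\omega_p}\leq e^{4j}\qquad\text{and}\qquad0\leq\E\,\epsilon_j=\prod_{p\in E_j}\frac{1-\omega_p}{1+\omega_p}\leq e^{-j}.
\]
By the Borel--Cantelli lemma, almost surely $r_j\leq Y_j^{10j}$ for all large $j$. Then $r_1\cdots r_j=O(Y_j^{20j})$, and so
\[
\Delta_j:=\sum_{i\geq j}\frac{r_1\cdots r_i}{n_{i+1}}\to0\quad\text{almost surely.}
\]
Next, multiplication by $r_j$ takes $a/n_j+b/(n_j+1)$ to $a/n_j+\epsilon_jb/(n_j+1)$. Given real numbers $\xi_1$ and $\xi_{-1}$, we can approximate $(\xi_1+\xi_{-1})/2$ by $a/n_j$ and $(\xi_1-\xi_{-1})/2$ by $b/(n_j+1)$. Thus
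\begin{equation}\label{steer}
\text{there exists $y\in\T$ such that }\|r_jy-\xi_{\epsilon_j}\|\leq1/n_j\text{ for all values of $r_j$.}
\end{equation}

Take $\nu\in\KK$ and a large $j$, and abbreviate $\nu_{E_1\cup\dots\cup E_j}$ to $\nu_j$. The joint law of the $\epsilon_i$ for $i>j$ has no atoms. So there is a function $y_j$ of finitely many of them whose law is as close to $\nu_j$ as we please in the weak* topology, and then the law of $r_1\cdots r_jy_j$ is as close to $\nu$ as we please. Using \eqref{steer}, we choose in turn for each $i>j$ a function $y_i$ of $\epsilon_{i+1},\epsilon_{i+2},\dots$ such that $\|r_iy_i-y_{i-1}\|\leq1/n_i$. No new signs are needed in these choices, so $y_i$ is constant for large $i$.

The limits $z_l=\lim_ir_{l+1}\cdots r_iy_i$ exist almost surely. Each $z_l$ is independent of $r_1,\dots,r_l$, and $z_0=r_1\cdots r_lz_l$. Hence the law $\mu$ of $z_0$ is subconformal, and $\mu_l$ is the law of $z_l$. We also have
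\begin{equation}\label{approx}
\|r_1\cdots r_l(z_l-y_l)\|\leq\Delta_l\quad\text{for $l\geq j$.}
\end{equation}
Since $\Delta_j$ does not depend on our choices, \eqref{approx} with $l=j$ shows that such measures $\mu$ approximate $\nu$.

We claim that $\mu$ is extreme. Suppose that $\mu=\frac12(\mu'+\mu'')$ with $\mu',\mu''\in\KK$. Then $\mu_l'\leq2\mu_l$. Let $z_l'$ have law $\mu_l'$ and be independent of $r_1,\dots,r_l$, so that $r_1\cdots r_lz_l'$ has law $\mu'$. When $y_l$ is constant, \eqref{approx} gives
\[
\Pr\big(\|r_1\cdots r_l(z_l'-y_l)\|>\xi\big)\leq2\Pr(\Delta_l>\xi)\quad\text{for every $\xi>0$.}
\]
So $\mu'$ and $\mu$ are both the limit of the laws of $r_1\cdots r_ly_l$, and $\mu'=\mu$.

Thus the extreme points are dense in $\KK$, which contains both $\delta_0$ and Lebesgue measure. By Proposition~\ref{KMS} and \cite[Theorem~5.3.30]{BR}, $\KK$ is a metrisable Choquet simplex, and hence it is the Poulsen simplex.
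\end{proof}

\section{Examples}

\begin{example}
For $E=\primes$, $N(a)=a$ and $0<\beta\leq1$, hypothesis (b) holds and $\Gamma_n=(\Z/n\Z)^*$. So $\OO=\nx$, and we recover the parametrisation in \cite[Theorem~1.1]{LS}. For $\beta<1$, hypothesis (a) holds too. More generally, if $E=\primes$ and $N(p)\leq p^C$ for all $p$, then (a) holds for every $\beta<1/C$, however irregular $N$ may be.
\end{example}

\begin{example}
Let $N(a)=a$, and suppose only that $E$ has $x^{\eta+o(1)}$ elements up to $x$, where $0<\eta\leq1$. For $\beta>\eta$, the KMS$_\beta$ simplex is the simplex of probability measures on $\T$. For $0<\beta<\eta$, we have $h_\beta(x)\geq x^{\eta-\beta+o(1)}$, and it is the simplex of probability measures on $\OO\cup\{\infty\}$.
\end{example}

\begin{example}
Let $E=\primes$, with $N(p)=p$ for $p\equiv1\bmod4$ and $N(p)=p^2$ otherwise. Then (a) holds for all $\beta<1$. For $1/2<\beta<1$, the group $\Gamma_n$ has index $2$ in $(\Z/n\Z)^*$ when $4\mid n$, and so each such $n$ gives two extremal states. For $\beta\leq1/2$ each $n$ gives only one. So there is a further phase transition inside the region where the partition function diverges.
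\end{example}

\begin{example}
Let $E=\primes$ and $N(p)=e$ for all $p$. Then Theorem~\ref{main}(1) applies for every $\beta>0$. If $O$ consists of the elements of prime order $p$, then $\nu_O=e^{-\beta}\delta_0+(1-e^{-\beta})u_O$, which tends to $e^{-\beta}\delta_0+(1-e^{-\beta})\nu_\infty$ as $p\to\infty$. So the hypothesis in Theorem~\ref{main}(2) cannot be dropped.
\end{example}

\appendix
\section{Concluding remarks}

\subsection{The growth condition}
We have not tried to optimise the exponent $300$. It is natural to ask whether $h_\beta(x)/\log x\to\infty$ suffices in Theorem~\ref{main}, and we have not been able to decide this. Our argument needs some power of $\log\log x$, for instance to make the exceptional probabilities in Lemma~\ref{repel} summable over all scales. Hypothesis (b) shows that regular systems can obey the classification with much slower growth, so the threshold concerns what can be deduced from growth alone. We also do not compute the types of the extremal states, which are studied in \cite{LS} for the dynamics of \cite{aHLR}.

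\subsection{Relations with measure rigidity}
Proposition~\ref{key} is a relative of the theorem of Einsiedler and Fish \cite{EF}, which says that an ergodic invariant measure for a subsemigroup of $\nx$ of polynomial growth is finitely supported or Lebesgue. They use the size of the semigroup to produce many separated points in an orbit, as we do in the last step of our proof, and then apply the Rudolph--Johnson theorem. A subconformal measure need not be invariant under any map $z\mapsto az$ with $a>1$, so that theorem is not available here. Lemma~\ref{repel} plays a role like that of Kadyrov's nonconcentration theorem for invariant measures \cite[Theorem~1.1]{Kad}, which has a different proof.

Two familiar ideas appear in Lemma~\ref{decode}. Comparing a point with its translates by torsion points is central to Host's proof of Rudolph's theorem \cite{Host}. Conditioning on a random number of random coordinates is a standard way to remove correlations; see \cite{RT}, for example. The approximate invariance used in case (b) is a form of the Tur\'an--Kubilius argument.

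\begin{thebibliography}{99}

\bibitem{ALN} Z. Afsar, N.S. Larsen and S. Neshveyev, \emph{KMS states on Nica--Toeplitz $C^*$-algebras}, Comm. Math. Phys. \textbf{378} (2020), 1875--1929.

\bibitem{BR} O. Bratteli and D.W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 2}, second edition, Springer, Berlin, 1997.

\bibitem{EF} M. Einsiedler and A. Fish, \emph{Rigidity of measures invariant under the action of a multiplicative semigroup of polynomial growth on $\T$}, Ergodic Theory Dynam. Systems \textbf{30} (2010), 151--157.

\bibitem{Host} B. Host, \emph{Nombres normaux, entropie, translations}, Israel J. Math. \textbf{91} (1995), 419--428.

\bibitem{aHLR} A. an Huef, M. Laca and I. Raeburn, \emph{Boundary quotients of the right Toeplitz algebra of the affine semigroup over the natural numbers}, New Zealand J. Math. \textbf{52} (2021), 109--143.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ., vol.~53, Providence, 2004.

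\bibitem{Kad} S. Kadyrov, \emph{Nonconcentration for circle endomorphisms and lacunary Kazhdan sets}, arXiv:2612.50253.

\bibitem{LS} M. Laca and T. Schulz, \emph{Supercritical phase transition on the Toeplitz algebra of $\nx\ltimes\Z$}, arXiv:2503.03033.

\bibitem{LOS} J. Lindenstrauss, G. Olsen and Y. Sternfeld, \emph{The Poulsen simplex}, Ann. Inst. Fourier (Grenoble) \textbf{28} (1978), 91--114.

\bibitem{RT} P. Raghavendra and N. Tan, \emph{Approximating CSPs with global cardinality constraints using SDP hierarchies}, Proc. 23rd ACM--SIAM Symposium on Discrete Algorithms, 2012, 373--387.

\end{thebibliography}

\end{document}
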